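# Exactness of the exponentiated plasmon-pole approximation for dense quantum wire electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test the plasmon-pole approximation for a one-subband quantum wire against the exact many-electron problem. For a parabolic band at zero temperature and a smooth repulsive interaction of any strength, we prove that the exact real-time Green's function converges at high density to an exponentiated plasmon-pole formula. The result holds in the thermodynamic limit for a gated wire, and up to stretched-exponential lengths for an unscreened one. We also prove that the plasmon-pole and random-phase self-energies differ by $O((k_Fa)^{-2})$, where $a$ is the wire width. Either self-energy, inserted into Dyson's equation, leaves an error that survives the high-density limit.

## I. INTRODUCTION

Das Sarma, Hwang, and Zheng [1] found numerically that the plasmon-pole approximation (PPA) nearly reproduces the GW self-energy of a quantum wire calculated in the random-phase approximation (RPA). Both calculations neglect vertex corrections, so their agreement does not show that either is right. Later work refined the pole model [2] and showed that cumulant resummation removes spurious features of GW spectra [3,4]. That work gives no error control for the exact spectrum of a wire.

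If the band is linearized and extended to infinite depth, the problem becomes the solvable Luttinger model [5]. Its Green's function is the exponential of a first-order screened correction [6,7], and it has been evaluated for Coulomb wires [8]. Tomonaga [9] argued that this description applies to a parabolic band at high density. The usual argument neglects band curvature and holes deep in the Fermi sea [10,11]. Rigorous renormalization-group results for nonintegrable models, including recent ones on dynamical response, require weak coupling [12,13]. Rigorous high-density bosonization has given correlation energies in three dimensions [14].

We know of no earlier proof that the spectral function of the parabolic-band wire has this limit, and we give one here at arbitrary coupling. The limiting formula is that of Refs. [6,7]. What is new is its derivation from the full Schrödinger problem.

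We consider electrons with $\nu$ spin states on a ring of length $L$. We set $\hbar=a=v_F=1$, so that the mass and the Fermi wavevector both equal $K=k_Fa$. The Hamiltonian is $H=T+W$, with

$$
T=\sum_{k\sigma}|\xi_k|n_{k\sigma},\qquad \xi_k=\frac{k^2-K^2}{2K},\qquad W=\frac1{2L}\sum_{q\ne0}V(q)\rho_q^\dagger\rho_q .\tag{1}
$$

Here $\rho_q^\dagger=\sum_je^{iqx_j}$, and $n_{k\sigma}$ counts electrons outside the Fermi sea and holes inside it. Write $v(x)=L^{-1}\sum_{q\neq0}V(q)e^{iqx}$. Up to a constant, $H$ is the usual grand-canonical Hamiltonian with a neutralizing background and chemical potential $[K-v(0)]/2$. Let $\Psi$ be any ground state with definite particle number $N$ and momentum. We call its energy $E$ and put $h=H-E\ge0$.

The function $V$ is fixed and even. It is continuous and positive for $q\ne0$, diverges at most logarithmically at $q=0$, and decays faster than any power. An example is the transform of $\alpha(x^2+1)^{-1/2}$ for any $\alpha>0$, with or without the image potential of a gate. Let $M=1+\max_{q\ne0}V(q)$, taken over the wavevectors of the ring. Our limit is

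$$
K\to\infty,\qquad L\to\infty,\qquad M/\sqrt K\to0 .\tag{2}
$$

With a gate, $M$ is bounded and $L\to\infty$ may be taken first. Without one, Eq. (2) requires $\ln L=o(\sqrt K)$. Constants $C$ do not depend on $K$ or $L$.

The plasmon frequency $\omega_q$, its weight $s$, and the PPA vertex $g$ of Ref. [1] have the high-density forms

$$
\omega_q=|q|u_q,\qquad u_q=\sqrt{1+\nu V(q)/\pi},\qquad s(q)=\frac{\nu q^2}{2\pi\omega_q},\qquad g=V^2s .
$$

We also define

$$
\Delta_q=\omega_q-q,\qquad w_q^2=\frac{g(q)}{2\pi\Delta_q^2}=\frac{(u_q+\operatorname{sgn}q)^2}{4\nu u_q|q|},\qquad w_q>0 .\tag{3}
$$

It follows that $w_q^2-w_{-q}^2=1/\nu q$ for $q>0$, and that $\int w_q^2\Delta_q\,dq=v_0/2$, where $v_0=\int V\,dq/2\pi$. Finally, put $Q(x,t)=R(x,t)-D(x-t)$, with

$$
R(x,t)=\int dq\,w_q^2e^{iq(x-t)}(e^{-i\Delta_qt}-1),\qquad D(x)=2\int_0^\infty dq\,w_{-q}^2(1-\cos qx).\tag{4}
$$

Let $\psi_+(x)=e^{iKx}\psi^\dagger(x)$ create an electron of given spin. Put $\psi_-=\psi_+^\dagger$ and $\psi_\pm(f)=\int f\psi_\pm\,dx$. We prove three results.

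**(A)** In the limit (2), $N/L-\nu K/\pi\to0$. For all $f_0,f\in C_c^\infty(\mathbb R)$ and all real $t$,

$$
\langle\psi_\pm(f_0)\Psi|e^{-iht}\psi_\pm(f)\Psi\rangle\to\iint\overline{f_0(y)}f(x)\,G(y-x,t)\,dx\,dy,\tag{5}
$$

where

$$
G(x,t)=z_0(x-t)\,e^{Q(x,t)},\qquad z_0(x)=\frac{i}{2\pi(x+i0)} .
$$

By Lévy's continuity theorem, the exact spectral function, averaged over $k$ with weight $|\hat f(k-K)|^2$, then converges weakly in frequency.

**(B)** For all $k$ and all complex $z$ with $\gamma=|\operatorname{Im}z|>0$, the GW self-energies of the infinite wire satisfy

$$
|\Sigma_{\rm RPA}(k,z)-\Sigma_{\rm PP}(k,z)|\le CK^{-2}(\gamma^{-1}+\gamma^{-3}).\tag{6}
$$

**(C)** The term $z_0Q$ is the first-order PPA correction to the Green's function. Resumming it by Dyson's equation gives a limit different from Eq. (5), for every admissible $V$.

In Sec. II we show that the exact density response reduces to one pole. In Sec. III we deduce (A). Section IV proves (B) and (C), and Sec. V is a summary.

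## II. DENSITY RESPONSE

### A. A bound on density fluctuations

Let $S$ be an interval of wavevectors for one spin, and let $k_0$ lie in its closure. For the moment, $n_k$ counts particles above $k_0$ and holes below it. For $q>0$ put $Z_S(q)=\sum_{k,k-q\in S}c_{k-q}^\dagger c_k$.

Kronig's identity [11] for a chiral Fermi sea states that $\sum|k-k_0|n_k$ equals $(2\pi/L)\sum_{q>0}J_q^\dagger J_q$ plus a nonnegative function of the particle number. Here $J_q=\sum_kc_{k-q}^\dagger c_k$. If all modes below $S$ are filled and all modes above it are empty, $J_q$ acts as $Z_S(q)$. Therefore

$$
\frac{2\pi}{L}\sum_{q>0}Z_S^\dagger(q)Z_S(q)\le\sum_{k\in S}|k-k_0|n_k .\tag{7}
$$

The commutator $[Z_S,Z_S^\dagger]$ is the difference between the occupations of the two end strips of $S$, each of width $q$. It is bounded by $Lq/2\pi$, and also by $\sum_Sn_k$ when $k_0$ is an endpoint. The mirror images of these statements hold as well.

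For $0<q\le\Lambda$, the density $\rho_q$ consists of hops within $k\ge0$, hops within $k<0$, and hops across zero. The last group is $Z_{[-\Lambda,\Lambda]}-Z_{[0,\Lambda]}-Z_{[-\Lambda,0)}$. Apply Eq. (7) to these three intervals, and to the two half-lines with $k_0=\pm K$. Since $|\xi_k|\ge\frac12\big||k|-K\big|$, every state satisfies

$$
\frac1{L^2}\sum_{0<|q|\le\Lambda}\langle\rho_q^\dagger\rho_q\rangle\le C\left(\Lambda^2+\frac{\langle T\rangle}{L}\right),\qquad\Lambda\ge1 .\tag{8}
$$

### B. Lower bound from sum rules

In this subsection we replace $W$ by $\lambda W$, with $0\le\lambda\le2$, and scale $V$ in $\omega_q$ and $s$ accordingly. Comparison with the Fermi sea gives $E(\lambda)\le CL$, and hence $\langle T\rangle\le CL$. It follows that the density is $n=N/L=\nu K/\pi+O(1)$. From $k^2=K^2+2K\xi_k$, the mean square wavevector per electron is $\langle k^2\rangle=K^2/3+O(K)$.

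The moments of the exact, symmetrized dynamic structure factor are

$$
m_j(q)=\frac1{2L}\sum_\pm\langle\rho_{\pm q}h^j\rho_{\pm q}^\dagger\rangle .
$$

The $f$-sum rule and the third-moment sum rule [15] read

$$
m_1=\frac{nq^2}{2K},\qquad \frac{m_3}{m_1}=\frac{q^4}{4K^2}+\frac{3q^2\langle k^2\rangle}{K^2}+\frac{\lambda nVq^2}{K}+\frac{\lambda[I(q)-I(0)]}{nK},\tag{9}
$$

where $I(q)=L^{-1}\sum_{k\ne0,q}k^2V(k)m_0(k-q)\ge0$. Summing Eq. (8) over dyadic ranges of $k$ gives $I(q)\le C(1+q^2)$. Thus

$$
m_1=s\,\omega_q\,[1+O(1/K)],\qquad \frac{m_3}{m_1}\le\omega_q^2\Big(1+\frac CK\Big)+\frac{C(1+q^4)}{K^2}.\tag{10}
$$

This is where one dimension enters: the identity $3\langle k^2\rangle\simeq K^2$ makes $m_3/m_1$ match the squared plasmon frequency.

Hölder's inequality gives $m_0\ge m_1^{3/2}m_3^{-1/2}$. Using $(1+x+y)^{-1/2}\ge1-x-\sqrt y$ for $x,y\ge0$, we obtain

$$
m_0(q)\ge s(q)-C(1+q^2)/K .\tag{11}
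$$

Now $E(0)=0$, and $dE/d\lambda=\frac12\sum_qVm_0$ for almost every $\lambda$. Since $d\omega_q/d\lambda=Vs$, integration yields

$$
E(\lambda)\ge E_P(\lambda)-CL/K,\qquad E_P(\lambda)=\tfrac12\sum_{q\ne0}(\omega_q-|q|).\tag{12}
$$

### C. Upper bound

We return to $\lambda=1$ and build a trial state from the Luttinger model. That model has branches with wavevectors $\pm(K+p)$, where $p$ is unbounded. Its Hamiltonian is $\sum|p|n_p+W_{\rm L}$, where $W_{\rm L}$ is $W$ with $\rho_q$ replaced by the total Luttinger density $J_q$.

We use two published facts [5,11]. The model has an eigenstate $\Omega$ with energy $E_P(1)\le CL$. Its equal-time Green's function is the free one times $e^{-D_L(x)}$, where $D_L$ is the Riemann sum of $D$ on the ring.

The factor $e^{-D_L}$ is the characteristic function of a symmetric compound Poisson law whose cumulants are bounded uniformly in $L$. The momentum distribution is the Fermi step convolved with this law. Hence, in $\Omega$,

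$$
\sum_p|p|^jn_p\le C_jL\qquad\text{for every }j\ge0 .
$$

Identify the Luttinger modes with $|p|\le K/2$ with the corresponding physical modes. Put all other physical modes in their Fermi-sea configuration. Tracing out the unused Luttinger modes gives an admissible mixed trial state. Its kinetic energy is at most $\sum(|p|+p^2/2K)n_p\le\sum|p|n_p+CL/K$.

For $|q|\le K/4$, all hops with one end in $|p|\le K/4$ cancel in $\rho_q-J_q$. What remains is a signed sum of finitely many operators $Z_S$ or $Z_S^\dagger$. The intervals are $k>5K/4$, $k<-5K/4$, and $|k|<3K/4$ for the physical modes, and $\pm p>K/4$ for the Luttinger modes.

Choose $k_0$ at an endpoint of each interval. Every excitation in $S$ then has $|p|>K/4$ and $|k-k_0|\le6|p|$. Equation (7) and the commutator bound give

$$
\frac1{L^2}\sum_{0<|q|\le K/4}\|(\rho_q-J_q)\Omega\|^2\le\frac CL\sum_{|p|>K/4}|p|n_p\le CK^{-3}.
$$

Because $M\le K$ and $\langle W_{\rm L}\rangle\le CL$, the triangle inequality bounds the interaction energy of these wavevectors by $\langle W_{\rm L}\rangle+CL/K$. The wavevectors $|q|>K/4$ contribute at most $CL/K$, by Eq. (8) and the decay of $V$. Therefore

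$$
E(1)\le E_P(1)+CL/K .\tag{13}
$$

### D. Reduction to a single pole

The variational principle gives $\tau\langle W\rangle\le E(1)-E(1-\tau)$. We use Eqs. (12) and (13), together with $|E_P''|\le CL$ on $[\frac12,1]$. This gives $L^{-1}\sum V(m_0-s)\le C(\tau+1/K\tau)$. Take $\tau=K^{-1/2}$ and combine with Eq. (11):

$$
\frac1L\sum_{q\ne0}V(q)\,|m_0(q)-s(q)|\le CK^{-1/2}.\tag{14}
$$

The same argument fixes the density. Replacing $H$ by $H-\epsilon N$, with $\epsilon=\pm K^{-1/2}$, shifts $K$ by $O(\epsilon)$. It also rescales the energy and the coupling by $1+O(1/K)$. Equations (12) and (13) then give

$$
\epsilon(N-\nu KL/\pi)\le C(L\epsilon^2+L/K+|\epsilon|),
$$

which proves the first statement in (A).

For an excitation energy $e\ge0$ we have

$$
2\omega_q(e-\omega_q)^2\le(e-\omega_q)^2(e+2\omega_q)=e^3-3\omega_q^2e+2\omega_q^3 .
$$

Integrate this against the structure factor and use Eq. (10). On compact sets of $q\ne0$, the second moment about $\omega_q$ is at most $C(|m_0-s|+1/K)$.

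Let $\mathcal T$ be the set of functions $\eta$ whose Fourier transform is continuous and compactly supported away from zero. On the ring we use $\eta(x)=L^{-1}\sum\hat\eta(q)e^{iqx}$. Define

$$
\rho(\eta)=\sum_j\eta(x_j),\qquad j(\eta')=\frac1{2K}\sum_j\{\eta'(x_j),p_j\},
$$

$$
a(\eta)=[H,\rho(\eta)]-\rho(\omega\eta)=-i\,j(\eta')-\rho(\omega\eta),
$$

where $\omega\eta$ has Fourier transform $\omega_q\hat\eta(q)$. The vectors $\rho_q^\dagger\Psi$ have different momenta and are orthogonal. Equation (14) therefore implies

$$
\|a(\eta)\Psi\|^2\le C_\eta K^{-1/2},\qquad\eta\in\mathcal T .\tag{15}
$$

This is the plasmon-pole hypothesis, now proved for the exact ground state.

## III. GREEN'S FUNCTION AND SPECTRAL FUNCTION

We work with the unitaries $U(\eta)=e^{i\rho(\eta)}$ for real $\eta\in\mathcal T$. They commute exactly with $W$, and they shift each momentum $p_j$ by $\eta'(x_j)$. Put $\|\eta\|_s^2=\int s|\hat\eta|^2dq/2\pi$. By Eq. (8), for $\zeta,\eta\in\mathcal T$,

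$$
K^{-1}\rho(\zeta'\eta')\Psi=\frac\nu\pi\Big(\int\zeta'\eta'\Big)\Psi+o(1).\tag{16}
$$

### A. Ward identity

Write $\eta=\omega\zeta$ and $a=a(\zeta)$. Then $2\rho(\eta)=-a-a^\dagger$, and

$$
[a^\dagger,U(\tau\eta)]=i\tau\,U(\tau\eta)\,\rho(\zeta'\eta')/K .
$$

Let $O$ be either $1$ or $\psi_\pm(f_0)^\dagger\psi_\pm(f)$. By Eq. (15), terms with $a$ on the far right or $a^\dagger$ on the far left vanish in the limit. Using Eq. (16), we find

$$
\frac d{d\tau}\langle OU(\tau\eta)\rangle=\frac i2\langle[a^\dagger,O]U(\tau\eta)\rangle-\tau\|\eta\|_s^2\langle OU(\tau\eta)\rangle+o(1),
$$

uniformly for $0\le\tau\le1$. For $O=1$ this gives

$$
\langle U(\eta)\rangle\to e^{-\|\eta\|_s^2/2}.\tag{17}
$$

For the bilinear $O$, direct commutation gives $[a^\dagger,\psi_\pm(f)]=\mp2\psi_\pm(\chi f)+O(1/K)$ in operator norm, where $\chi=(\eta-i\zeta')/2$. Similarly, $\psi_\pm(y)^\dagger$ acquires the factor $\pm2\chi(y)$. We absorb these terms into $\tau$-dependent test functions and integrate. After smearing in $x$ and $y$,

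$$
\langle\psi_\pm(y)^\dagger\psi_\pm(x)U(\eta)\rangle=\langle\psi_\pm(y)^\dagger\psi_\pm(x)\rangle\,e^{\pm i[\chi(y)-\chi(x)]-\|\eta\|_s^2/2}+o(1).\tag{18}
$$

### B. Plasmon states

Let $\mathcal F$ be the boson Fock space with $[b_q,b_{q'}^\dagger]=\delta(q-q')$ and vacuum $|0\rangle$. Define

$$
\Phi(\eta)=\int dq\,\sqrt{s/2\pi}\,[\hat\eta(q)b_q^\dagger+\hat\eta(-q)b_q],\qquad H_P=\int dq\,\omega_qb_q^\dagger b_q .
$$

The vectors $e^{i\Phi(\eta)}|0\rangle$ span a dense subspace. By Eq. (17), their inner products are the limits of those of the vectors $U(\eta)\Psi$.

We say that a sequence of many-electron vectors *represents* $F\in\mathcal F$ if the following holds for every $\epsilon>0$. Some finite sum $\sum c_je^{i\Phi(\eta_j)}|0\rangle$ is within $\epsilon$ of $F$, and the sum $\sum c_jU(\eta_j)\Psi$ is eventually within $\epsilon$ of the sequence.

Suppose that $\hat\zeta$ is continuous for $q\ne0$ and $|\hat\zeta|^2\le C(1+q^2)V^2$. Then $|\hat\zeta|^2\le CMV$, so Eqs. (2) and (14) give

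$$
\|\rho(\zeta)\Psi\|^2\to\|\zeta\|_s^2 .\tag{19}
$$

For such $\zeta$, the vector $\rho(\zeta)U(\eta)\Psi$ represents $\Phi(\zeta)e^{i\Phi(\eta)}|0\rangle$. To see this, take first a real $\zeta\in\mathcal T$. By Eqs. (17) and (19), $\rho(\zeta)$ converges in law to a Gaussian, and its second moment also converges. Its square is therefore uniformly integrable. We may thus replace $\rho(\zeta)$ by $[U(\epsilon\zeta)-1]/i\epsilon$, with a limiting norm error $O(\epsilon)$. Linearity and Eq. (19) extend the claim to general $\zeta$.

### C. Motion of an added electron or hole

Let $\Theta(x)$ be a smooth vector-valued function supported in a fixed interval. Expand it as $\sum e_m(x)\Theta_m$ in the orthonormal Fourier basis of that interval. Since $\|\psi_\pm(e_m)\|=1$,

$$
\Big\|\int\psi_\pm(x)\Theta(x)\,dx\Big\|\le\sum_m\|\Theta_m\|\le C\|\Theta\|_{H^1}.\tag{20}
$$

The series converges uniformly on bounded subsets of the Sobolev space $H^1$.

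Let $\phi(x)=\sum_jv(x-x_j)$ be the potential of the other electrons. With $U=U(\eta)$, we have the exact identity

$$
\begin{aligned}
h\,\psi_\pm(f)U\Psi={}&\psi_\pm\Big(-if'\mp\frac{f''}{2K}\Big)U\Psi+\int dx\,f(x)\psi_\pm(x)\Big[\frac{v(0)}2\pm\phi(x)\Big]U\Psi\\
&+\psi_\pm(f)\,U\Big[j(\eta')+\frac{\rho(\eta'^2)}{2K}\Big]\Psi .
\end{aligned}\tag{21}
$$

Each term has a simple limit.

1. The curvature term $f''/2K$ vanishes in norm.
2. By Eq. (19), $f(x)\phi(x)U\Psi$ is bounded in $H^1$. By Sec. III B, its Fourier coefficients represent those of $f(x)\varphi(x)e^{i\Phi(\eta)}|0\rangle$, where
$$\varphi(x)=\int dq\,w_q\Delta_q\,(e^{-iqx}b_q^\dagger+e^{iqx}b_q).$$
3. By Eqs. (15) and (16), the vector following $\psi_\pm(f)$ in the last term is $U[i\rho(\omega\eta)+\frac{\nu}{2\pi}\int\eta'^2]\Psi+o(1)$. It represents $H_Pe^{i\Phi(\eta)}|0\rangle$.

In particular, $\|h\psi_\pm(f_0)\Psi\|$ stays bounded. The matrix elements $\langle\psi_\pm(f_0)\Psi|e^{-iht}\psi_\pm(f)U(\eta)\Psi\rangle$ are therefore equicontinuous in $t$. By separability, we can pass to a subsequence along which all of them converge.

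For fixed $f_0$, call the limit $\ell_t(f\otimes e^{i\Phi(\eta)}|0\rangle)$. It extends linearly, with

$$
|\ell_t(f\otimes F)|\le\|f_0\|\,\|f\|\,\|F\| ,\tag{22}
$$

and it can be computed from any sequence representing $F$. The expansion used in Eq. (20) extends $\ell_t$ to compactly supported $H^1$ functions with values in $\mathcal F$. Equation (21) now gives

$$
i\partial_t\ell_t(F)=\ell_t(\tilde HF),\qquad\tilde H=-i\partial_x+H_P\pm\varphi(x)+v_0/2 ,\tag{23}
$$

initially for $F=f\otimes e^{i\Phi(\eta)}|0\rangle$.

Differentiation in $\eta$ generates all finite-plasmon vectors with continuous amplitudes compactly supported away from zero. Hence the vectors $e^{i\Phi(\eta)}|0\rangle$ span a core for $\int(1+\omega_q)b_q^\dagger b_q\,dq$. The operators $H_P$, $\varphi$, and $\partial_x\varphi$ are bounded relative to this operator. The time-integrated form of Eq. (23) therefore extends to all smooth, compactly supported functions with values in its domain.

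The operator $\tilde H$ is an independent-boson Hamiltonian, and it has the standard coherent-state solution [3]. Put

$$
\alpha_q(t)=w_q(e^{-i\Delta_qt}-1),\qquad c(t)=\int w_q\alpha_q(t)\,dq .
$$

Substitution, using $\int w_q^2\Delta_q\,dq=v_0/2$, shows that

$$
F_t(x)=f(x-t)\,e^{c(t)}\exp\Big[\pm\int dq\,\alpha_q(t)e^{-iqx}b_q^\dagger\Big]|0\rangle
$$

solves $i\partial_tF_t=\tilde HF_t$. It belongs to the class just described, because $|\alpha_q|\le|t|\sqrt{g/2\pi}$. Thus $\ell_{t-\tau}(F_\tau)$ is independent of $\tau$, and $\ell_t(f\otimes|0\rangle)=\ell_0(F_t)$.

Let $G_\pm(y-x,t)$ be the kernel of the left side of Eq. (5) in our subsequential limit. In terms of coherent states, Eq. (18) reads

$$
\ell_0\big(f\otimes e^{\int\alpha_qb_q^\dagger dq}|0\rangle\big)=\iint\overline{f_0(y)}f(x)\,G_\pm(y-x,0)\,e^{\pm\int\alpha_qw_q(e^{iqy}-e^{iqx})dq}\,dx\,dy .\tag{24}
$$

Here $\alpha_q=i\sqrt{s/2\pi}\,\hat\eta(q)$, and we used $\hat\chi=\frac12(1+q/\omega_q)\hat\eta$.

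Analyticity extends Eq. (24) to complex amplitudes. Continuity then extends it to every $\alpha\in L^2$ for which $|\alpha_q|w_q$ has finite moments of all orders. The amplitude may also depend smoothly on $x$, as one sees by expanding that dependence in a Fourier series. Applying Eq. (24) to $F_t$ gives $G_\pm(x,t)=G_\pm(x-t,0)e^{R(x,t)}$, that is,

$$
G_\pm(x,t)=z_\pm(x-t)\,e^{Q(x,t)},\qquad z_\pm(x)=G_\pm(x,0)\,e^{D(x)} .\tag{25}
$$

### D. The equal-time function

It remains to show that $z_\pm=z_0$. We use the anticommutation relation, a decay estimate, and the positivity of $h$.

Since $D$ is smooth and even with $D(0)=0$, the anticommutation relation gives

$$
z_+(x)+z_-(-x)=\delta(x)=z_0(x)+z_0(-x).\tag{26}
$$

For the decay estimate, take $|X|$ large. In Eq. (24) choose $\alpha_q=\pm w_q(e^{-iqX}-1)$ for $|q|<1$ and zero otherwise, and normalize the coherent state. By Eq. (22), the resulting kernel has operator norm at most one. At $(y,x)=(X,0)$ its exponent is

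$$
\tfrac12\|\alpha\|^2=\int_{|q|<1}w_q^2(1-\cos qX)\,dq=D(X)+\nu^{-1}\ln|X|+O(1).
$$

All derivatives of the exponent and of $D$ are bounded uniformly in $X$, because $w_q^2|q|$ is integrable near zero. For bounded $y-X$ and $x$, the kernel is therefore $|X|^{1/\nu}z_\pm(y-x)$ times a factor that is uniformly smooth and has a uniformly smooth reciprocal. Smooth test kernels of fixed support have bounded trace norm. It follows that

$$
\int f(x)z_\pm(x+X)\,dx=O(|X|^{-1/\nu}).\tag{27}
$$

Because $h\ge0$, the function $\int f(x)G_\pm(x,t)\,dx$ extends analytically to $\operatorname{Im}t<0$ and is continuous up to the real axis. For $f$ of fixed support it is bounded by $C\|f\|_{C^2}$, since each momentum component has modulus at most one. The exponent also extends analytically, since

$$
Q=\frac1\nu\int_0^\infty\frac{dq}q\,e^{iqx}(e^{-i\omega_qt}-e^{-iqt})+\int dq\,w_{-|q|}^2\,(e^{iqx-i\omega_qt}-1).
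$$

For $\operatorname{Im}t\le0$, the two brackets are bounded by $\min(2,\Delta_q|t|)$ and $\min(2,|qx|+\omega_q|t|)$, respectively. Dominated convergence shows that $Q$ and its $x$ derivatives are $o(|t|)$, uniformly for bounded $x$.

Consequently

$$
Y_f^\pm(t)=\int f(x)\,e^{-Q(x,t)}G_\pm(x,t)\,dx
$$

is analytic and of exponential type zero in the lower half-plane. On the real axis it equals $\int f(x)z_\pm(x-t)\,dx$, which tends to zero at infinity by Eq. (27). The Phragmén–Lindelöf theorem shows that $Y_f^\pm$ is bounded in the half-plane. The function $Y_f^0$ formed from $z_0$ has the same properties.

Put $\check f(x)=f(-x)$. For real $t$, Eq. (26) gives

$$
Y_f^+(t)-Y_f^0(t)=Y^0_{\check f}(-t)-Y^-_{\check f}(-t).
$$

The left side is bounded and analytic below the real axis, and the right side is bounded and analytic above it. Together they define a bounded entire function that vanishes at infinity along the axis. By Liouville's theorem it is zero, so $z_\pm=z_0$.

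Every subsequence thus has a further subsequence with the limit (5). This proves (A).

## IV. SELF-ENERGY AND DYSON'S EQUATION

The RPA dielectric function can be written as $\epsilon=1-\omega_0^2m(\omega^2)$, with $\omega_0^2=\nu Vq^2/\pi$. Here $m$ is the Stieltjes transform of the uniform probability measure on $[y_-,y_+]$, where $y_\pm=(|q|\pm q^2/2K)^2$. This interval has width $d=2|q|^3/K$, and we call its midpoint $y_c$.

At large $y$, we have $1/m=y-y_c-d^2/12y+\cdots$. Hence

$$
\frac1\epsilon-1=\omega_0^2\int\frac{d\mu(y)}{\omega^2-y},
$$

where $\mu$ is a probability measure on $[y_-,\infty)$ with mean $y_c+\omega_0^2$ and variance $d^2/12$.

The PPA of Ref. [1] replaces $\mu$ by a unit mass at the RPA plasmon, $y_P=y_c+(d/2)\coth(d/2\omega_0^2)$. Since $0\le\coth x-1/x\le x/3$, this point lies within $d^2/12\omega_0^2$ of the mean.

In either approximation the correlation self-energy is $\int\frac{dq}{2\pi}V\omega_0^2\int B\,d\mu$, where

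$$
B(y)=\frac1{2\sqrt y}\left[\frac{\theta(|k-q|-K)}{z-\xi_{k-q}-\sqrt y}+\frac{\theta(K-|k-q|)}{z-\xi_{k-q}+\sqrt y}\right].
$$

For $|q|\le K$ we have $y\ge q^2/4$. Taylor expansion about the mean bounds the difference of the two integrands by

$$
\frac{Vd^2}{12}\Big(\sup|B'|+\frac{\omega_0^2}2\sup|B''|\Big)\le\frac{C(V+V^2)}{K^2}\Big(\frac{|q|^3}\gamma+\frac{q^4}{\gamma^2}+\frac{|q|^5}{\gamma^3}\Big).
$$

For $|q|>K$, both approximations satisfy $\omega_0^2\int d\mu/y\le1$. By the Cauchy–Schwarz inequality, each integrand is then at most $V\omega_0/2\gamma$. The exchange terms are identical, so integration over $q$ proves (B).

At $k=K+p$ the two self-energies have the common limit

$$
\Sigma(p,z)=\frac{v_0}2-\int_p^\infty\frac{dq}{2\pi}V+\int\frac{dq}{2\pi}\,g\left[\frac{\theta(p-q)}{z-p+q-\omega_q}+\frac{\theta(q-p)}{z-p+q+\omega_q}\right].
$$

The identity $2g\omega_q=V(\omega_q^2-q^2)$ gives $\Sigma(p,p)=0$. The first-order correction $\Sigma/(z-p)^2$ therefore has no double pole. For each $q$, its plasmon poles have weights $\theta(p-q)w_q^2$ and $\theta(q-p)w_{-q}^2$. These are exactly the electron and hole terms of $z_0Q$ that contain $e^{-i\omega_qt}$. In both expressions the remaining weight lies at $z=p$ and is fixed by normalization. Thus $z_0Q$ is the first-order PPA correction, in agreement with Refs. [6,7].

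To compare the two resummations, let $p\to+\infty$ after the limit (2), and measure energy from $p$. Since $e^{-ipx}z_0(x)\to\delta(x)$, the exact spectrum has characteristic function $e^{Q(t,t)}=e^{c(t)}$. Its cumulants are $\kappa_j=\int w_q^2\Delta_q^j\,dq$, so its third central moment is $\kappa_3$.

Dyson's equation gives instead

$$
\Big[z-\kappa_1-\int dq\,\frac{w_q^2\Delta_q^2}{z-\Delta_q}\Big]^{-1},
$$

whose third central moment is $\kappa_3-\kappa_1\kappa_2$. Because $\kappa_1\kappa_2>0$, the two limiting spectra differ. This proves (C).

## V. SUMMARY

The numerical agreement reported in Ref. [1] has a quantitative counterpart at high density: the PPA and RPA self-energies differ by $O((k_Fa)^{-2})$ away from the real axis. Their common Dyson spectrum is nevertheless not the exact one. Exponentiating the same plasmon-pole correction in space and time gives the exact limiting electron and hole spectra, at every coupling strength.

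Result (A) is asymptotic and has no rate, so it gives no error bar for samples with $k_Fa\sim1$. It holds at fixed momentum and energy resolution and does not describe the narrow threshold structure caused by band curvature [16]. We have not treated form factors with power-law tails, such as those of hard-wall wires, or unscreened wires longer than Eq. (2) allows. Phonon emission is also outside the present analysis.
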